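\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amssymb, amsmath}

\newcommand\GreenL{\mathcal{L}}
\newcommand\GreenR{\mathcal{R}}
\newcommand\GreenD{\mathcal{D}}
\newcommand\GreenJ{\mathcal{J}}
\newcommand\RelL{\mathrel{\mathcal{L}}}
\newcommand\RelR{\mathrel{\mathcal{R}}}
\newcommand\RelD{\mathrel{\mathcal{D}}}
\newcommand\RelJ{\mathrel{\mathcal{J}}}
\newcommand\OrdJ{\mathrel{\leq_\mathcal{J}}}
\newcommand\olt{\overline{\mathbb{T}}}
\newcommand\ft{\mathbb{FT}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Green's $\GreenJ$-order without duality or compactness]{Green's $\GreenJ$-order for tropical matrices \\ without duality or compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnson and Kambites described the $\GreenJ$-order on $n \times n$ tropical
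matrices by means of linear embeddings and surjections of row spaces, and
proved that $\GreenD = \GreenJ$ when all entries are finite. We give short
proofs of both theorems from the definitions. For the first, we write down the
required factorisation and check it by taking traces. For the second, we iterate
a map on the $n^2$ positions of a matrix. The second argument uses no topology,
and so gives $\GreenD = \GreenJ$ over every linearly ordered abelian group.
\end{abstract}

\maketitle

\section{Introduction}

In tropical algebra the sum of two numbers is their maximum, and their product
is their ordinary sum. Square matrices of a fixed size then form a semigroup,
whose ideals are described by Green's relations \cite{Green51,Howie95}. The
one-sided relations amount to comparing row or column spaces. The two-sided
pre-order $\leq_\GreenJ$, which over a field is just comparison of ranks, is
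harder to describe.

After the $2 \times 2$ case had been settled in \cite{JK11}, Hollings and
Kambites \cite{HK12} characterised the relation $\GreenD$ in all dimensions,
using the duality between row and column spaces \cite{CGQ04,DS04}. Johnson and
Kambites then proved their main theorem on the $\GreenJ$-order
\cite[Theorem~5.3]{JK13}: over the finitary or the completed tropical semiring,
$A \OrdJ B$ if and only if the row space of $A$ embeds in a linear image of the
row space of $B$. Their proof converts embeddings of row spaces into surjections
of column spaces and back, and depends on the characterisation of $\GreenD$.
They also proved that $\GreenD = \GreenJ$ in the finitary case
\cite[Theorem~6.1]{JK13}, by combining a metric duality theorem with compactness
of projective row spaces.

The closest later work is that of Wilding, Johnson and Kambites \cite{WJK13}
(see also \cite{Wilding15,Shitov16}). They isolated the property behind the
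results of \cite{HK12}, called it \emph{exactness}, showed that it is equivalent
to an extension property for linear functionals, and established it for a class
of semirings including the two considered here. Tropical extension theorems of
this Hahn--Banach type appear earlier in \cite{LMS01,CGQ04}. The
characterisation of $\leq_\GreenJ$ can be deduced from any suitable theorem of
this kind, but the real work then lies in the theorem quoted.

Here we prove both results of Johnson and Kambites in full, quoting nothing. In
Theorem~\ref{jorder} the embedding and the surjection are handled together: they
determine a matrix $P$, and two trace computations show that
$$A = PBQ \quad \text{for} \quad Q = (A^*PB)^*,$$
where $*$ denotes the negated transpose. We need no duality theorem, no
separation or extension theorem and no description of $\GreenD$, and infinite
entries matter only in one observation about scalars. In Theorem~\ref{dj} the
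metric argument is replaced by the fact that a self-map of a finite set has an
idempotent power. The two proofs are independent of each other. In
Section~\ref{sec_groups} we observe that they work over any linearly ordered
abelian group, where $\GreenD = \GreenJ$ was proved for $2 \times 2$ matrices by
Kutti and Laan \cite{KL25}.

\section{Preliminaries}\label{sec_prelim}

Write $\ft$ for the \emph{finitary tropical semiring}, namely $\mathbb{R}$ with
$a \oplus b = \max(a,b)$ and $a \otimes b = a+b$. The \emph{completed tropical
semiring} $\olt$ is $\mathbb{R} \cup \{-\infty,+\infty\}$ with the same
operations and the convention $(-\infty) \otimes (+\infty) = -\infty$. Below,
$S$ stands for either of them, and $M_n(S)$ for the multiplicative semigroup of
$n \times n$ matrices over $S$. Juxtaposition denotes tropical multiplication of
matrices, vectors and scalars. Vectors and matrices are ordered entrywise, so
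$x \leq y$ means $x \oplus y = y$, and multiplication preserves this order.

A subset of $S^n$ is \emph{convex} if it is closed under $\oplus$ and under
multiplication by scalars from $S$. A map between convex sets is \emph{linear}
if it respects these operations, and a \emph{linear embedding} if it is also
injective. The \emph{row space} $R_S(B)$ and \emph{column space} $C_S(B)$ are
the convex sets generated by the rows and by the columns of $B \in M_n(S)$.

Although $M_n(\ft)$ need not have an identity element, each $B \in M_n(S)$
satisfies $IB = B = BI$ for some $I \in M_n(S)$. Indeed, give $I$ diagonal
entries $0$ and off-diagonal entries $\delta$, where $\delta = -\infty$ if
$S = \olt$, and $\delta$ is the least difference of two entries of $B$ if
$S = \ft$. In particular,
$$R_S(B) = \{ uB : u \in S^n \}.$$

The \emph{conjugate} and the \emph{trace} of $M \in M_n(S)$ are given by
$$(M^*)_{ij} = -M_{ji}, \qquad \tr(M) = \max_i M_{ii}.$$
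Thus $M^* \in M_n(S)$ and $M^{**} = M$.

\begin{lemma}{\rm (Order and trace.)}\label{trace}
For all $M, N \in M_n(S)$,
$$M \leq N \iff \tr(N^*M) \leq 0 \iff \tr(MN^*) \leq 0.$$
In particular, $\tr(M^*M) \leq 0$.
\end{lemma}

\begin{proof}
Both traces equal $\max_{i,j} \, M_{ij} \otimes (-N_{ij})$, so it is enough to
check that $a \leq b$ if and only if $a \otimes (-b) \leq 0$, for $a,b \in S$.
This is clear if $b$ is finite. If $b = +\infty$ then both conditions hold, and
if $b = -\infty$ then both say that $a = -\infty$.
\end{proof}

The lemma is a form of the usual residuation rule for tropical matrices
\cite{CG79,HK12,WJK13}. Testing inequalities against a cyclic trace in this way
is familiar from the theory of Girard quantales \cite{Rosenthal90}.

\section{Green's Relations}

Because of the matrices $I$ above, Green's relations on $M_n(S)$ can be defined
without adjoining an identity. With all matrices taken in $M_n(S)$, we have:
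\begin{itemize}
\item $A \RelL B$ if $A = PB$ and $B = P'A$ for some $P, P'$;
\item $A \RelR B$ if $A = BQ$ and $B = AQ'$ for some $Q, Q'$;
\item $A \RelD B$ if $A \RelL C \RelR B$ for some $C$;
\item $A \OrdJ B$ if $A = PBQ$ for some $P, Q$;
\item $A \RelJ B$ if $A \OrdJ B$ and $B \OrdJ A$.
\end{itemize}
Clearly $\GreenD \subseteq \GreenJ$. Transposition reverses products, so it
preserves $\leq_\GreenJ$ while exchanging row spaces with column spaces.

\section{The characterisation of the $\GreenJ$-order}

We can now prove \cite[Theorem~5.3]{JK13}.

\begin{theorem}{\rm (The $\GreenJ$-order via linear maps.)}\label{jorder}
For $S \in \{\ft, \olt\}$ and $A, B \in M_n(S)$, these conditions are
equivalent:
\begin{itemize}
\item[(i)] $A \OrdJ B$;
\item[(ii)] some convex $Y \subseteq S^n$ admits a linear surjection
$R_S(B) \to Y$ and a linear embedding $R_S(A) \to Y$;
\item[(iii)] some convex $Y \subseteq S^n$ admits a linear surjection
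$R_S(B) \to Y$ and contains $R_S(A)$;
\item[(iv)] some convex $Y \subseteq S^n$ admits a linear surjection
$C_S(B) \to Y$ and a linear embedding $C_S(A) \to Y$;
\item[(v)] some convex $Y \subseteq S^n$ admits a linear surjection
$C_S(B) \to Y$ and contains $C_S(A)$.
\end{itemize}
\end{theorem}

\begin{proof}
By transposition we need only consider (i), (ii) and (iii). If $A = PBQ$, then
$Y = R_S(BQ)$ contains $R_S(A)$ and is the image of $R_S(B)$ under the linear
map $x \mapsto xQ$. So (i) implies (iii), which plainly implies (ii).

Assume (ii), with surjection $g : R_S(B) \to Y$ and embedding
$h : R_S(A) \to Y$. For each row $a_i$ of $A$ choose $p_i \in S^n$ with
$g(p_iB) = h(a_i)$. Let $P$ be the matrix with rows $p_i$, and put $X = PB$. By
linearity, $g(uX) = h(uA)$ for every $u \in S^n$. If $uX \leq vX$, then
$$h(uA \oplus vA) = g(uX \oplus vX) = g(vX) = h(vA),$$
and so $uA \leq vA$, since $h$ is injective. Applying this row by row, we have
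for all $M, N \in M_n(S)$
\begin{equation}\label{transfer}
MX \leq NX \implies MA \leq NA.
\end{equation}

Define $Q \in M_n(S)$ by $Q^* = A^*X$, and put $C = XQ$. We use
Lemma~\ref{trace} to show that $C = A$. First,
$$\tr(A^*C) = \tr(A^*XQ) = \tr(Q^*Q) \leq 0,$$
so $C \leq A$. Second,
$$\tr\bigl((C^*X)Q\bigr) = \tr(C^*C) \leq 0,$$
so $C^*X \leq Q^* = A^*X$. Now \eqref{transfer} gives $C^*A \leq A^*A$. Hence
$\tr(C^*A) \leq \tr(A^*A) \leq 0$, which says that $A \leq C$. Therefore
$A = C = PBQ$, and (i) holds.
\end{proof}

The proof never uses the inclusion $Y \subseteq S^n$, so in (ii) and (iv) we may
allow $Y$ to be any $S$-module. The matrix $Q$ is Cuninghame-Green's
\emph{principal solution} \cite{CG79} of the inequality $XQ \leq A$. The fact
that \eqref{transfer} forces $XQ = A$ to be solvable is a form of the exactness
established in \cite{HK12,WJK13}, and is not new. The saving comes from needing
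this fact only once, and from checking it directly on the matrices at hand.

\section{$\GreenD = \GreenJ$ for finite entries}

The standard proof that $\GreenD = \GreenJ$ in a finite semigroup
\cite{Green51,Howie95} starts from an equation $a = uav$ and passes to
idempotent powers of $u$ and $v$. We follow the same plan, but take an
idempotent power of a map which records where the maxima in a matrix product are
attained. The symbol $+$ below is ordinary addition.

\begin{lemma}{\rm (Stability.)}\label{stable}
If $A, U, V \in M_n(\ft)$ and $A = UAV$, then there are $m \geq 1$ and
$\lambda, \mu \in \ft$ such that $A = \mu U^m A = \lambda A V^m$.
\end{lemma}

\begin{proof}
For each position $(i,j)$ choose a position $f(i,j) = (k,l)$ with
$A_{ij} = U_{ik} + A_{kl} + V_{lj}$. As $f$ is a self-map of a finite set, $f^m$
is idempotent for some $m \geq 1$. Put $E = U^m$, $F = V^m$, $\lambda = \tr(E)$
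and $\mu = \tr(F)$. Since $A = EAF$, we have
\begin{equation}\label{bound}
E_{ik} + A_{kl} + F_{lj} \leq A_{ij} \qquad \text{for all } i,j,k,l.
\end{equation}
Equality holds here when $(k,l) = f^m(i,j)$. Indeed, writing
$f^t(i,j) = (i_t,j_t)$ and using the definition of $f$ repeatedly gives
$$A_{ij} = \sum_{t=1}^m U_{i_{t-1} i_t} + A_{kl} + \sum_{t=1}^m V_{j_t j_{t-1}}
\leq E_{ik} + A_{kl} + F_{lj}.$$
Take $(i,j) = (k,l)$ in \eqref{bound} and cancel the finite number $A_{kl}$. We
find that $E_{kk} + F_{ll} \leq 0$ for all $k$ and $l$, with equality if $f^m$
fixes $(k,l)$. In particular, $\lambda + \mu \leq 0$.

Now let $(i,j)$ be any position. Then $(k,l) = f^m(i,j)$ is fixed by $f^m$, so
\begin{align*}
A_{ij} &= E_{ik} + (E_{kk} + A_{kl} + F_{lj}) + F_{ll} \\
&\leq E_{ik} + A_{kj} + F_{ll} \ \leq \ (EA)_{ij} + \mu
\end{align*}
by \eqref{bound}. Thus $A \leq \mu EA$, and symmetrically $A \leq \lambda AF$.
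Substituting each inequality into the other shows that $\mu EA$ and $\lambda AF$
both lie between $A$ and $(\lambda \otimes \mu) EAF$. The latter matrix is at
most $A$, so both equal $A$.
\end{proof}

From this we obtain \cite[Theorem~6.1]{JK13}.

\begin{theorem}{\rm ($\GreenD = \GreenJ$ over $\ft$.)}\label{dj}
The relations $\GreenD$ and $\GreenJ$ on $M_n(\ft)$ are equal.
\end{theorem}

\begin{proof}
Suppose $A = PBQ$ and $B = P'AQ'$. Then $A = UAV$ with $U = PP'$ and $V = Q'Q$,
and Lemma~\ref{stable} applies. The equation $A = \mu U^m A$ exhibits $A$ as a
left multiple of $P'A$, so $A \RelL P'A$. The equation $A = \lambda AV^m$
exhibits $P'A$ as a right multiple of $P'AQ' = B$, so $P'A \RelR B$. Hence
$A \RelD B$.
\end{proof}

Finiteness was used to cancel $A_{kl}$. It cannot be dispensed with, since
Izhakian and Margolis found that $\GreenD \neq \GreenJ$ for $3 \times 3$
matrices once $-\infty$ is allowed (see \cite[Section~6]{JK13}).

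\section{Matrices over ordered groups}\label{sec_groups}

A linearly ordered abelian group $G$ is a semiring under maximum and addition,
just as $\mathbb{R}$ is. Our arguments for $\ft$ used only finite maxima,
addition and subtraction, so they apply unchanged to $G$.

\begin{corollary}
For every linearly ordered abelian group $G$ and every $n \geq 1$,
Theorem~\ref{jorder} holds with $S = G$, and $\GreenD = \GreenJ$ in $M_n(G)$.
\end{corollary}

This extends the equality $\GreenD = \GreenJ$ of Kutti and Laan \cite{KL25} from
$n = 2$ to all $n$.

Over $\mathbb{R}$, one could also obtain Lemma~\ref{stable} from the cyclicity
theorem \cite{BCOQ92}, by which the powers of a matrix in $M_n(\ft)$ are
eventually periodic up to scaling. That theorem takes more work than the lemma,
and it fails for general $G$. For example, if $0 < t\varepsilon < K$ in $G$ for
all integers $t \geq 1$, then the $t$th power of
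$$\begin{pmatrix} 0 & -K \\ -K & -\varepsilon \end{pmatrix}$$
has diagonal entries $0$ and $-t\varepsilon$, so no two distinct powers are
scalar multiples of each other.

\end{document}
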